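\documentclass[11pt]{article}
\usepackage[left=3.2cm,right=3.2cm,top=2.6cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
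\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Robust Filtering of Hidden Markov Models:\\ Continuous Observation Paths and Sharp Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the penalty function which measures parameter uncertainty in a continuous-time hidden Markov model. Allan showed that it solves a Hamilton--Jacobi equation driven by a rough path lift of the observations, provided that changes in the parameter carry a superlinear cost. We show that no lift is needed and that a linear cost suffices. For every continuous path the penalty function is the unique viscosity solution, in an intrinsic sense, and it is locally Lipschitz in the uniform norm of the path. Neither the order of growth nor the norm can be weakened. If the observations are sampled with mesh $\delta$ and interpolated linearly, then under Allan's hypotheses the error is of order $\delta^{3/4}$, and this rate is attained. For regular, strongly convex costs the sharp rate is $\delta$.
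\end{abstract}

\section{Introduction}

A filter combines a model with a record of observations in order to estimate a hidden signal. For a finite-state Markov chain observed in white noise, this is done by the Wonham filter \cite{Wonham}. In practice neither input is exact. The parameters of the model are unknown and may drift over time, and the observation path $Y$ is seen only at finitely many instants.

One way to treat the first difficulty, developed in discrete time by Cohen \cite{Cohen} and for the Kalman--Bucy filter by Allan and Cohen \cite{AC19,AC20}, is to keep all candidate models and to penalise each according to its plausibility. Allan \cite{Allan} carried this out for the Wonham filter. The central object is a function $\kappa(t,x,a)$, the least penalty of a model which produces the posterior $x$ and the parameter value $a$ at time $t$. It is the value function of a control problem, posed for each fixed observation path, whose control $u$ is the velocity of the parameter. Suppose that $Y$ is lifted to a geometric $p$-rough path with $p<3$, and that the running cost is superlinear in $u$. The main result of that paper, \cite[Theorem~5.6]{Allan}, then states that $\kappa$ is continuous in the rough path distance, and that it solves a rough Hamilton--Jacobi (HJ) equation, in the sense of being the limit of the solutions driven by smooth approximations of the lift.

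The use of rough paths in optimal control goes back to Diehl, Friz and Gassiat \cite{DFG}, and their use in filtering to Crisan, Diehl, Friz and Oberhauser \cite{CDFO}. Later work treats relaxed controls (Chakraborty, Honnappa and Tindel \cite{CHT}) and controlled rough stochastic differential equations (Friz, L\^e and Zhang \cite{FLZ}). Cass, Crisan and Iannucci \cite{CCI} allow the control to enter the noise coefficient for rough paths of arbitrary roughness, under a polynomial penalty of sufficiently high degree. Mavroforas and Dooley \cite{MD} give a recent account which includes robust filtering. All of these works rely on a lift, and to our knowledge \cite[Theorem~5.6]{Allan} has remained the best result for hidden Markov models.

The purpose of this paper is to find the sharp form of that theorem. In Theorem~\ref{thm main} we let $Y$ be an arbitrary continuous path, and we require only that the cost grow at least linearly in $u$. This admits total variation penalties, which are natural for parameters that jump. We prove that $\kappa$ is the unique solution of the HJ equation in a sense defined by test functions, without reference to approximations. The set on which $\kappa$ is finite need not be known in advance, as it is determined by the equation. We also prove that $\kappa$ is locally Lipschitz in $Y$ for the uniform norm and, when the cost is superlinear, for the weaker norm $|Y_t|+\int_0^t|Y_s|\,\rd s$. Both norms are optimal, and for sublinear costs the problem degenerates almost surely.

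We then turn to sampling. Let $Y^\delta$ be the piecewise linear interpolation of the observations with mesh $\delta$. The rough path distance between the lifts of $Y$ and $Y^\delta$ is at least of order $\delta^{1/2-1/p}$, so the estimates of \cite{Allan} can give only rates slower than $\delta^{1/6}$. Our Lipschitz estimate gives $\delta^{1/2}$ up to a logarithm, and for linear costs this exponent cannot be improved. For superlinear costs the true rate is faster. Under the hypotheses of \cite{Allan}, with nothing added, the error at the sampling times is $O(\delta^{3/4})$ (Theorem~\ref{thm rate}), and there is a model for which it is no smaller (Theorem~\ref{thm lower}). For regular, strongly convex costs the error is $O(\delta)$, and no function of the samples does better in general.

The exponent $3/4$ comes from the fact that the optimal control anticipates the path. For a single Lipschitz integrand, the time integral of a function of Brownian motion can be recovered from samples with error $O(\delta)$; see Altmeyer \cite{Altmeyer}, and Picard \cite{Picard} for the same rate in filtering with known parameters. Here the integrand is in effect chosen after the path has been seen. We show that this choice is confined to a ball of Lipschitz curves, and the entropy of that ball costs a factor $\delta^{-1/4}$. Error estimates for numerical schemes for other pathwise HJ equations were obtained by Seeger \cite{Seeger}.

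Several of our tools are classical. We remove the noise by the transformation of Clark \cite{Clark}; related changes of variables appear in Buckdahn and Ma \cite{BM} and in \cite{AC19}. Our notion of solution follows Lions and Souganidis \cite{LS}. Unbounded controls are handled by normalising the Hamiltonian, in the spirit of Barles \cite{Barles} and of Rampazzo and Sartori \cite{RS}. The mechanism behind the degeneracy was identified in \cite{DFG,AC20}.

In Section~\ref{sec filter} we construct the filter along a continuous path, and in Section~\ref{sec control} we study the value function. The HJ equation is treated in Section~\ref{sec HJ} and the sampling error in Section~\ref{sec sampling}. Section~\ref{sec examples} contains the examples which establish sharpness, and Section~\ref{sec conclusion} some closing remarks. Two lemmas used in Section~\ref{sec sampling} are proved in the appendix.

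\section{Filtering along a continuous path}\label{sec filter}

\subsection{Notation}

We fix $T>0$ and write $\cC$ for the space of continuous paths $Y\colon[0,T]\to\R^d$ with $Y_0=0$, equipped with the uniform norm $\|\cdot\|_\infty$. We put $Y_{s,t}=Y_t-Y_s$. The oscillation of $Y$ on an interval is the largest value of $|Y_{s,t}|$ for $s,t$ in that interval. The set of bounded measurable controls $u\colon[0,T]\to\R^k$ is denoted by $\cU$.

Let $S^m$ be the open probability simplex in $\R^m$, and let $\cM=S^m\times\R^k$. We write points of $\cM$ as $z=(x,a)$, and identify $\cM$ with an open convex subset of $\R^n$, where $n=m-1+k$. The symbol $\nabla$ without a subscript is the gradient on $\cM$. Constants $c,C>0$ may change from line to line.

\subsection{The model}

A Markov chain on $\{1,\ldots,m\}$ has rate matrix $A(\gamma_t)$, where $\gamma$ is an unknown Lipschitz path in $\R^k$. Rate matrices have nonnegative off-diagonal entries and columns which sum to zero. While the chain is in state $j$, the observations satisfy $\rd Y_t=h_j(\gamma_t)\,\rd t+\rd B_t$, where $B$ is an independent Brownian motion in $\R^d$.

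\begin{assumption}\label{ass model}
The map $A$ is bounded and Lipschitz. The maps $h_j\colon\R^k\to\R^d$ are $C^2$, and are bounded together with their first two derivatives.
\end{assumption}

Write $z=(\pi,\gamma)$, where $\pi$ is the posterior distribution of the chain. In Stratonovich form, the Wonham filter is
\begin{equation}\label{eq filter}
\rd\pi_s=b(z_s)\,\rd s+\phi(z_s)\circ\rd Y_s,\qquad \rd\gamma_s=u_s\,\rd s,
\end{equation}
where, with $\psi(z)=-\sum_l x_lh_l(a)$,
\[
b_j(z)=(A(a)x)_j-\frac{x_j}{2}\Big(|h_j(a)|^2-\sum_lx_l|h_l(a)|^2\Big),\qquad \phi_j(z)=x_j\big(h_j(a)+\psi(z)\big).
\]
The penalty of \cite[Section~3]{Allan} is
\begin{equation}\label{eq cost}
J_t=g(z_0)+\int_0^tf(z_s,u_s)\,\rd s+\int_0^t\psi(z_s)\circ\rd Y_s.
\end{equation}
It is the sum of the negative log-likelihood and a prior penalty, the latter being specified through $f$ and $g$.

\subsection{A change of variables}

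For $y\in\R^d$ and $z=(x,a)\in\cM$, let
\[
\Lambda(y,z)=\log\sum_lx_le^{h_l(a)\cdot y},\qquad \Theta_yz=\Big(\big(x_je^{h_j(a)\cdot y-\Lambda(y,z)}\big)_{j=1}^m,\,a\Big).
\]
Each $\Theta_y$ is a $C^2$ diffeomorphism of $\cM$, and direct computation gives
\begin{equation}\label{eq group}
\begin{aligned}
\Theta_{y+y'}&=\Theta_y\Theta_{y'}, & \Lambda(y+y',z)&=\Lambda(y,\Theta_{y'}z)+\Lambda(y',z),\\
\nabla_y\Theta_yz&=(\phi,0)(\Theta_yz), & \nabla_y\Lambda(y,z)&=-\psi(\Theta_yz).
\end{aligned}
\end{equation}
Thus the noise vector fields commute, and $\Theta$ is their joint flow. We set
\[
V(z,u)=(b(z),u),\quad F(y,z,u)=D\Theta_{-y}(\Theta_yz)\,V(\Theta_yz,u),\quad G=\nabla\Lambda\cdot F.
\]
Explicitly, $F(y,z,u)=(\Xi x-(\sum_j(\Xi x)_j)x,\,u)$, where
\[
\Xi_{jl}=A_{jl}(a)e^{(h_l(a)-h_j(a))\cdot y}-\Ind_{\{j=l\}}\Big(\tfrac12|h_j(a)|^2+y\cdot Dh_j(a)u\Big).
\]
In particular $F$ and $G$ are affine in $u$, with coefficients which are locally Lipschitz in $(y,z)$. For $|y|\le R$ and all $z\in\cM$, $u\in\R^k$ and $j\le m$, we have
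\begin{equation}\label{eq global}
|\Lambda|\le C|y|,\quad |F|\le C(1+|u|),\quad F_j\ge-C(1+|u|)x_j,\quad |G|\le C|y|(1+|u|),
\end{equation}
with $C$ depending on $R$. The last bound holds because the derivatives of $\Lambda$ along $\cM$ are $O(|y|)$, uniformly in $z$.

\begin{definition}\label{def traj}
Let $Y\in\cC$ and $u\in\cU$. A \emph{trajectory} on $[r,t]$ is a path $z_s=\Theta_{Y_s}\zeta_s$, where $\zeta\colon[r,t]\to\cM$ solves
\begin{equation}\label{eq ode}
\dot\zeta_s=F(Y_s,\zeta_s,u_s).
\end{equation}
Along a trajectory we define
\begin{equation}\label{eq integral}
\int_r^t\psi(z_s)\circ\rd Y_s=\Lambda(Y_r,\zeta_r)-\Lambda(Y_t,\zeta_t)+\int_r^tG(Y_s,\zeta_s,u_s)\,\rd s.
\end{equation}
\end{definition}

\begin{lemma}\label{lem traj}
Let Assumption~\ref{ass model} hold.
\begin{enumerate}[(i)]
\item Each $z_r\in\cM$ starts a unique trajectory on $[r,T]$. The trajectory and the integral \eqref{eq integral} are continuous in $Y\in\cC$. If $z_r$ ranges over a compact set, and $\|Y\|_\infty$ and $\int|u_s|\,\rd s$ are bounded, then $z$ and $\zeta$ stay in a compact subset of $\cM$.
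\item For smooth $Y$, trajectories are the classical solutions of \eqref{eq filter}, and \eqref{eq integral} is the classical integral.
\item For any $y\in\R^d$, equations \eqref{eq ode} and \eqref{eq integral} remain valid with $Y_s$ replaced by $Y_s-y$ and $\zeta_s$ replaced by $\Theta_{y-Y_s}z_s$.
\item Under the assumptions of \cite{Allan}, and for any geometric lift of $Y$, the trajectory and the integral agree with those defined there by rough integration.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq global}, each simplex coordinate of $\zeta_s$ is at least its initial value times $\exp(-C\int(1+|u|))$. This gives global existence and the compactness in (i). Uniqueness and continuity follow from Gronwall's inequality. For smooth $Y$, the chain rule and \eqref{eq group} give (ii) and (iii), and (iii) extends to all $Y$ by continuity. Finally, the rough solution and the rough integral are the limits of their classical counterparts along smooth approximations of the lift, by \cite[Theorem~2.3(iii)]{Allan}. Such approximations converge uniformly, so (iv) follows from (i) and (ii).
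\end{proof}

\section{The value function}\label{sec control}

\subsection{Assumptions and a priori bounds}

For $Y\in\cC$, the value function is
\[
\kappa^Y(t,z)=\inf\big\{J_t\ \big|\ u\in\cU\text{ and }(z_s)\text{ is a trajectory on }[0,t]\text{ with }z_t=z\big\},
\]
where $\inf\emptyset=\infty$. By Lemma~\ref{lem traj}(iv), this extends the definition in \cite{Allan}. We write $\kappa^Y_N=\kappa^Y\wedge N$ for $N>0$, and omit $Y$ when it is fixed.

\begin{assumption}\label{ass cost}
We suppose that
\begin{enumerate}[(i)]
\item $f\colon\cM\times\R^k\to\R$ is continuous, $f(z,u)\ge c_0(1+|u|)$ for some $c_0>0$, and on each compact subset of $\cM$ the function $\log f$ is Lipschitz in $z$, uniformly in $u$;
\item $g\colon\cM\to[0,\infty)$ is locally Lipschitz and has compact sublevel sets.
\end{enumerate}
We call $f$ \emph{superlinear} if $\inf_zf(z,u)/|u|\to\infty$ as $|u|\to\infty$.
\end{assumption}

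\begin{remark}
Adding constants to $f$ and $g$ changes $\kappa$ only by a function of $t$. After such a shift, Assumptions~3.3 and~4.2 of \cite{Allan} imply ours, with $f$ superlinear. Our condition also admits $f=1+|u|$, and quadratic costs whose coefficients depend on $z$, both of which are excluded there.
\end{remark}

Assumptions~\ref{ass model} and~\ref{ass cost} are in force until the end of Section~\ref{sec sampling}.

\begin{notation}
We put $L(y,z,u)=f(\Theta_yz,u)+G(y,z,u)$, so that
\begin{equation}\label{eq cost L}
J_t=g(\zeta_0)+\int_0^tL(Y_s,\zeta_s,u_s)\,\rd s-\Lambda(Y_t,\zeta_t).
\end{equation}
We fix a point $z^\circ\in\cM$ and write $\ell(u)=f(z^\circ,u)$. On compact subsets of $\R^d\times\cM$, and for all $u$,
\begin{equation}\label{eq local}
c\,\ell(u)\le f\le C\ell(u),\qquad |F|+|L|+\Lip_{(y,z)}(F)+\Lip_{(y,z)}(L)\le C\ell(u).
\end{equation}
By \eqref{eq global}, we may fix $\ve_0>0$ such that
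\begin{equation}\label{eq small}
|G(y,z,u)|\le\tfrac12f(\Theta_yz,u)\qquad\text{for all }|y|\le\ve_0,\ z\in\cM,\ u\in\R^k.
\end{equation}
A set $\cB\subset\cC$ is called \emph{tame} if either
\begin{enumerate}[(a)]
\item for some $\nu$, each $Y\in\cB$ admits a partition of $[0,T]$ into at most $\nu$ intervals on which its oscillation is at most $\ve_0$, or
\item $f$ is superlinear and $\cB$ is bounded.
\end{enumerate}
Tame sets are bounded. By equicontinuity, every compact subset of $\cC$ has a tame neighbourhood.
\end{notation}

\begin{lemma}\label{lem apriori}
Let $\cB$ be tame. There is a constant $C$ such that every trajectory on $[0,t]$ driven by a path in $\cB$ satisfies
\[
J_t\ge g(z_0)+\frac12\int_0^tf(z_s,u_s)\,\rd s-C.
\]
For each $N$ there are a compact set $K\subset\cM$ and a constant $M$ such that, whenever $J_t\le N$, the paths $z$ and $\zeta$ stay in $K$ and $\int_0^t\ell(u_s)\,\rd s\le M$.
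\end{lemma}

\begin{proof}
In case (a), apply Lemma~\ref{lem traj}(iii) on each interval $[r,r']$ of the partition, with $y=Y_r$. By \eqref{eq global} and \eqref{eq small}, the integral of $\psi$ over this interval is at most $C+\frac12\int_r^{r'}f$ in absolute value, and we sum over the intervals. In case (b), \eqref{eq global} bounds the integral over $[0,t]$ by $C+C\int_0^t|u|$, which is at most $C'+\frac12\int_0^tf$. It follows that $J_t\le N$ bounds both $g(z_0)$ and $\int|u|$. The last claim is then given by Lemma~\ref{lem traj}(i) and \eqref{eq local}.
\end{proof}

\subsection{Regularity}

All of our regularity estimates come from correcting an approximate solution of \eqref{eq ode}.

\begin{lemma}\label{lem correct}
Let $K\subset\cM$ be compact and $M>0$. There are $C,\ve_1>0$ with the following property. Let $Z\in\cC$ and $v\in\cU$ satisfy $\|Z\|_\infty\le M$ and $\int_0^t\ell(v_s)\,\rd s\le M$. Let $\bar\zeta\colon[0,t]\to K$ be measurable and $z\in\cM$, and suppose that
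\[
\ve:=|z-\Theta_{Z_t}\bar\zeta_t|+\sup_{s\le t}\bigg|\bar\zeta_t-\bar\zeta_s-\int_s^tF(Z_r,\bar\zeta_r,v_r)\,\rd r\bigg|\le\ve_1.
\]
Then there is a trajectory on $[0,t]$, driven by $Z$ with control $v$, which ends at $z$ and has cost at most
\[
g(\bar\zeta_0)+\int_0^tL(Z_s,\bar\zeta_s,v_s)\,\rd s-\Lambda(Z_t,\bar\zeta_t)+C\ve.
\]
\end{lemma}

\begin{proof}
Solve $\dot\zeta=F(Z,\zeta,v)$ backwards from $\zeta_t=\Theta_{-Z_t}z$, which lies within $C\ve$ of $\bar\zeta_t$. As long as $\zeta$ remains in a fixed compact neighbourhood of $K$, Gronwall's inequality and \eqref{eq local} give $|\zeta_s-\bar\zeta_s|\le Ce^{CM}\ve$. For small $\ve_1$ the solution therefore exists on all of $[0,t]$. The bound on its cost follows from \eqref{eq cost L} and \eqref{eq local}.
\end{proof}

\begin{proposition}\label{prop Lip}
Let $\cB$ be tame and $N>0$. For all $Y,Z\in\cB$, $t\in[0,T]$ and $z,z'\in\cM$,
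\begin{equation}\label{eq Lip sup}
|\kappa_N^Y(t,z)-\kappa_N^Z(t,z')|\le C\Big(|z-z'|+\sup_{s\le t}|Y_s-Z_s|\Big).
\end{equation}
If $f$ is superlinear, then there is an $R'$, depending on $\cB$ and $N$, such that $\kappa_N^Y$ is unchanged when controls are restricted to $|u|\le R'$, and
\begin{equation}\label{eq Lip L1}
|\kappa_N^Y(t,z)-\kappa_N^Z(t,z')|\le C\bigg(|z-z'|+|Y_t-Z_t|+\int_0^t|Y_s-Z_s|\,\rd s\bigg).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Consider a trajectory driven by $Y$ which ends at $z$ and has cost $J_t\le N$. Put
\[
\Delta=|z-z'|+|Y_t-Z_t|+\int_0^t\ell(u_s)|Y_s-Z_s|\,\rd s.
\]
We apply Lemma~\ref{lem correct} with $\bar\zeta=\zeta$, $v=u$ and endpoint $z'$. Since $\ve\le C\Delta$, we obtain
\begin{equation}\label{eq Delta}
\kappa_N^Z(t,z')\le J_t+C\Delta
\end{equation}
when $\Delta$ is small. For all other $\Delta$ the inequality holds with a larger $C$, because $J_t$ is bounded below. As $\int\ell(u)\le M$, taking the infimum and exchanging $(Y,z)$ with $(Z,z')$ proves \eqref{eq Lip sup}.

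\textbf{Step 2.} Let $f$ be superlinear and take the same trajectory. For $R'\ge1$, let $E=\{s\le t:|u_s|>R'\}$ and $v=u\Ind_{E^c}$. We apply Lemma~\ref{lem correct} with $Z=Y$, $\bar\zeta=\zeta$ and endpoint $z$. Here
\[
\ve\le C\int_E|u_s|\,\rd s\le CM\sup_{|u|>R'}\frac{|u|}{\ell(u)},
\]
which is less than $\ve_1$ for large $R'$. The new trajectory has cost at most
\[
J_t+\int_E\big(C|u_s|-c\,\ell(u_s)\big)\,\rd s,
\]
and this is at most $J_t$ for large $R'$. We may therefore restrict to $|u|\le R'$. Then $\ell(u)$ is bounded, and \eqref{eq Delta} gives \eqref{eq Lip L1}.
\end{proof}

\begin{notation}
We write $C^\uparrow$ for the class of continuous functions $v\colon[0,T]\times\cM\to(-\infty,\infty]$ whose sublevel sets $\{v\le N\}$ are compact.
\end{notation}

\begin{proposition}\label{prop time}
Let $Y\in\cC$. The limit $\kappa(0+,z)$ exists, is at most $g(z)$, and equals $g(z)$ if $f$ is superlinear. If $\kappa(0,\cdot)$ is redefined to be this limit, then $\kappa\in C^\uparrow$.
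\end{proposition}

\begin{proof}
Let $0\le s<t$ and $\tau=t-s$, and put $\omega(\tau)=\tau+\sup_{|r-r'|\le\tau}|Y_{r,r'}|$. We claim that
\begin{align}
\kappa_N(t,z)&\le\kappa_N(s,z)+C\omega(\tau),\label{eq forward}\\
\kappa_N(s,z)&\le\kappa_N(t,z)+C\big(\omega(\tau)+\tau/t\big).\label{eq backward}
\end{align}
As before, we need only consider trajectories of cost at most $N$, and small values of the error terms.

For \eqref{eq forward}, take a trajectory on $[0,s]$ and apply Lemma~\ref{lem correct} on $[0,t]$, with $\bar\zeta_r=\zeta_{r\wedge s}$ and $v=u\Ind_{[0,s]}$.

For \eqref{eq backward}, take a trajectory on $[0,t]$. Among $\lfloor t/\tau\rfloor$ consecutive intervals of length $\tau$ there is one, $E=[\sigma,\sigma+\tau]$, with $\int_E\ell(u)\le2M\tau/t$. We delete it. That is, we set $\vartheta(r)=r+\tau\Ind_{\{r\ge\sigma\}}$ and apply Lemma~\ref{lem correct} on $[0,s]$, with $\bar\zeta=\zeta\circ\vartheta$ and $v=u\circ\vartheta$. By \eqref{eq local}, both $\ve$ and the change in the expression \eqref{eq cost L} are at most $C(\omega(\tau)+\int_E\ell(u))$. This proves \eqref{eq backward}. If $f$ is superlinear, the control may be taken bounded, and the term $\tau/t$ can be dropped.

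Letting first $s\to0$ and then $t\to0$ in \eqref{eq forward} shows that the limit exists. The case $s=0$ of the two inequalities gives the comparisons with $g$. Continuity in $t$, together with \eqref{eq Lip sup}, gives joint continuity of each $\kappa_N$. The sublevel sets are compact by Lemma~\ref{lem apriori}.
\end{proof}

From now on $\kappa(0,\cdot)$ denotes this limit. It can be smaller than $g$, since under a linear cost the parameter can jump at a finite price. The estimates \eqref{eq Lip sup} and \eqref{eq Lip L1} remain true at $t=0$ by continuity.

\section{The Hamilton--Jacobi equation}\label{sec HJ}

\subsection{Pathwise viscosity solutions}

The equation derived in \cite{Allan} is
\begin{equation}\label{eq HJ}
\rd v+\Big(b\cdot\nabla_xv+\sup_{u\in\R^k}\{u\cdot\nabla_av-f\}\Big)\rd t+(\phi\cdot\nabla_xv-\psi)\circ\rd Y=0,\qquad v(0,\cdot)=g.
\end{equation}
For a base time $r\in[0,T]$, we remove the noise by setting
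\[
v^{[r]}(s,\zeta)=v(s,\Theta_{Y_{r,s}}\zeta)+\Lambda(Y_{r,s},\zeta).
\]
This operation preserves the class $C^\uparrow$. Under linear growth the supremum in \eqref{eq HJ} may be infinite, so for $\vp\in C^1$ we work with the finite quantity
\[
\cR\vp(t,z)=\sup_{u\in\R^k}\frac{\pa_t\vp(t,z)+V(z,u)\cdot\nabla\vp(t,z)}{f(z,u)}.
\]

\begin{definition}\label{def visc}
Let $v\in C^\uparrow$. In what follows, $(t,z)$ is a point with $t<T$ and $v(t,z)<\infty$, the function $\vp$ is $C^1$, and extrema are relative to $[0,T]\times\cM$.
\begin{enumerate}[(i)]
\item We call $v$ a \emph{subsolution} of \eqref{eq HJ} if $v(0,\cdot)\le g$, and $\cR\vp(t,z)\le1$ whenever $t>0$ and $v^{[t]}-\vp$ has a local maximum at $(t,z)$.
\item We call $v$ a \emph{supersolution} if $\cR\vp(t,z)\ge1$ whenever $v^{[t]}-\vp$ has a local minimum at $(t,z)$ and either $t>0$, or $t=0$ and $v(0,z)<g(z)$.
\end{enumerate}
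A \emph{pathwise viscosity solution} is a function which is both.
\end{definition}

\begin{remark}
The quantity $\cR\vp-1$ has the same sign as
\[
\max\bigg\{\pa_t\vp+b\cdot\nabla_x\vp+\sup_u\{u\cdot\nabla_a\vp-f\},\ \ \limsup_{|u|\to\infty}\frac{u\cdot\nabla_a\vp}{f}-1\bigg\}.
\]
For superlinear $f$ the second entry equals $-1$. If moreover $Y$ is smooth, the chain rule shows that our conditions at positive times are the usual viscosity inequalities \cite{CIL} for \eqref{eq HJ}. For $f$ of linear growth the second entry imposes a gradient constraint. Condition (ii) at $t=0$ is the usual relaxed form of the initial condition.
\end{remark}

\begin{proposition}\label{prop exist}
For every $Y\in\cC$, the function $\kappa$ is a pathwise viscosity solution of \eqref{eq HJ}.
\end{proposition}

\begin{proof}
Fix $(t_*,z_*)$ with $t_*<T$ and $\kappa(t_*,z_*)<\infty$. We use Lemma~\ref{lem traj}(iii) with $y=Y_{t_*}$, so that trajectories are written as $z_s=\Theta_{Y_{t_*,s}}\zeta_s$, and $F$ and $L$ are evaluated at $(Y_{t_*,s},\zeta_s,u_s)$. For $r\le t$ we have
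\begin{equation}\label{eq additive}
J_t+\Lambda(Y_{t_*,t},\zeta_t)=J_r+\Lambda(Y_{t_*,r},\zeta_r)+\int_r^tL\,\rd s.
\end{equation}
We may assume that the test function satisfies $\vp(t_*,z_*)=\kappa(t_*,z_*)$.

\textbf{Step 1.} Suppose that $t_*>0$ and that $\kappa^{[t_*]}-\vp$ has a local maximum at $(t_*,z_*)$. Take a constant control $u$ and solve backwards from $z_*$ for a short time. Concatenating trajectories and using \eqref{eq additive}, we find that for $r<t_*$ close to $t_*$,
\[
\vp(t_*,z_*)-\vp(r,\zeta_r)\le\kappa^{[t_*]}(t_*,z_*)-\kappa^{[t_*]}(r,\zeta_r)\le\int_r^{t_*}L\,\rd s.
\]
Since $F(0,\cdot,\cdot)=V$ and $L(0,\cdot,\cdot)=f$, dividing by $t_*-r$ and letting $r\to t_*$ gives $\cR\vp(t_*,z_*)\le1$.

\textbf{Step 2.} Suppose that $(t_*,z_*)$ is a local minimum as in Definition~\ref{def visc}(ii), and that $\cR\vp(t_*,z_*)<1$. By \eqref{eq local} there are $\ve>0$ and a closed ball $O$ about $(t_*,z_*)$, of radius $\rho$, on which
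\[
\kappa^{[t_*]}\ge\vp\qquad\text{and}\qquad\pa_t\vp+F\cdot\nabla\vp\le L-\ve\ell(u)\quad\text{for all }u.
\]
If $t_*>0$ we take $\rho<t_*$. If $t_*=0$ we arrange that $g\ge\vp(0,\cdot)+\ve$ on the part of $O$ with $s=0$.

Choose times $t_j\downarrow t_*$ with $t_j>t_*$, and trajectories on $[0,t_j]$ ending at $z_*$ whose costs converge to $\kappa(t_*,z_*)$. Follow $(s,\zeta_s)$ backwards from $t_j$ until the first time $r$ at which either it reaches $\pa O$ or $s=0$. Integrating the differential inequality and using \eqref{eq additive} gives
\[
J_{t_j}+\Lambda(Y_{t_*,t_j},\zeta_{t_j})-\vp(t_j,\zeta_{t_j})\ge\big[J_r+\Lambda(Y_{t_*,r},\zeta_r)-\vp(r,\zeta_r)\big]+\ve\int_r^{t_j}\ell(u_s)\,\rd s.
\]
The left-hand side tends to zero. The bracket is nonnegative, since $J_r\ge\kappa(r,z_r)$, and it is at least $\ve$ if $r=0$. If instead $\pa O$ is reached, then the integral is at least $c\rho$ for large $j$, because $(s,\zeta_s)$ has speed at most $C\ell(u_s)$. In both cases we have a contradiction.
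\end{proof}

\subsection{A comparison principle}

We first express the definition in terms of an arbitrary base time.

\begin{lemma}\label{lem base}
Let $v\in C^\uparrow$ and $\vp\in C^1$, let $t<T$ and $v^{[r]}(t,\zeta)<\infty$, and put $y=Y_{r,t}$.
\begin{enumerate}[(i)]
\item If $v$ is a subsolution, $t>0$, and $v^{[r]}-\vp$ has a local maximum at $(t,\zeta)$, then
\[
\pa_t\vp+F(y,\zeta,u)\cdot\nabla\vp\le L(y,\zeta,u)\qquad\text{for all }u.
\]
\item Suppose that $v$ is a supersolution, $|y|\le\ve_0$, and $v^{[r]}-\vp$ has a local minimum at $(t,\zeta)$, where either $t>0$, or $t=r=0$ and $v(0,\zeta)<g(\zeta)$. Then for each $\mu<1$ there is a $u$ such that
\[
\pa_t\vp+F(y,\zeta,u)\cdot\nabla\vp\ge\mu L(y,\zeta,u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq group}, $v^{[r]}(s,\cdot)=v^{[t]}(s,\Theta_y\,\cdot)+\Lambda(y,\cdot)$. Hence $\tilde\vp(s,\cdot)=(\vp(s,\cdot)-\Lambda(y,\cdot))\circ\Theta_{-y}$ is a test function for $v^{[t]}$ at $(t,\Theta_y\zeta)$. At this point
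\[
\pa_t\tilde\vp+V\cdot\nabla\tilde\vp=\pa_t\vp+F\cdot\nabla\vp-G.
\]
Part (i) follows at once. For (ii) we also use that $f(\Theta_y\zeta,u)\le2L(y,\zeta,u)$, by \eqref{eq small}.
\end{proof}

\begin{theorem}\label{thm comparison}
If $v\in C^\uparrow$ is a subsolution and $w\in C^\uparrow$ is a supersolution of \eqref{eq HJ}, then $v\le w$ on $[0,T]\times\cM$.
\end{theorem}

\begin{proof}
Divide $[0,T]$ into intervals on which the oscillation of $Y$ is at most $\ve_0$. By induction it suffices to treat one such interval $[r,r']$, assuming that $r=0$ or $v(r,\cdot)\le w(r,\cdot)$. On this interval $L\ge f/2>0$.

\textbf{Step 1.} We replace $v$ by a bounded strict subsolution. Let $\lambda_0=\min v^{[r]}$, $\mu\in(0,1)$ and $N>\lambda_0$, and put
\[
\theta(\lambda)=\lambda_0+\mu\int_{\lambda_0}^\lambda\min\{1,(N-\rho)^+\}\,\rd\rho,\qquad\bar v=\theta(v^{[r]}).
\]
Then $\bar v\le v^{[r]}$, and $\bar v\to v^{[r]}$ pointwise as $\mu\to1$ and $N\to\infty$. Moreover $\bar v$ is constant outside a compact set, so it is bounded and uniformly continuous. We claim that at any local maximum $(t,\zeta)$ of $\bar v-\vp$ with $r<t<r'$,
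\begin{equation}\label{eq strict}
\pa_t\vp+F(Y_{r,t},\zeta,u)\cdot\nabla\vp\le\mu L(Y_{r,t},\zeta,u)\qquad\text{for all }u.
\end{equation}
Near a point where $v^{[r]}=\infty$, the function $\bar v$ is constant and the claim is clear. On $\{v^{[r]}<\infty\}$, consider $\theta(v^{[r]})+\ve v^{[r]}$. The map $\lambda\mapsto\theta(\lambda)+\ve\lambda$ is a $C^1$ diffeomorphism with derivative in $(0,\mu+\ve]$. By Lemma~\ref{lem base}(i), this function satisfies \eqref{eq strict} with $\mu+\ve$ in place of $\mu$. For each fixed $u$ the viscosity inequality is stable under locally uniform limits, and we let $\ve\to0$.

\textbf{Step 2.} Suppose that $v>w$ somewhere on $[r,r']\times\cM$. By continuity this also happens at a time before $r'$. We can then choose $\mu$, $N$ and $\alpha>0$ so that $\bar v-w^{[r]}-\alpha/(r'-t)$ has a positive supremum $m_0$ on $[r,r')\times\cM$. We maximise
\[
\bar v(t,\zeta)-\frac{\alpha}{r'-t}-w^{[r]}(s,\zeta')-\frac{|\zeta-\zeta'|^2}{\ve}-\Big(\frac{t-s}{\sigma}-1\Big)^2
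\]
over $t\in[r,r')$, $s\in[r,r']$ and $\zeta,\zeta'\in\cM$. The shift in the last term is a device of Soner \cite{Soner}. Where the expression is nonnegative, $(s,\zeta')$ lies in a fixed compact set, $t$ is bounded away from $r'$, and $|\zeta-\zeta'|^2\le C\ve$ and $|t-s|\le C\sigma$. So for small $\ve$ and $\sigma$ the maximum is attained, in a fixed compact set, with $s<r'$.

Let $m_\ve\ge m_0$ be the maximum obtained by setting $t=s$ and deleting the last term. Choosing $t=s+\sigma$ shows that the lower limit of our maxima as $\sigma\to0$ is at least $m_\ve$. By compactness, the last term therefore tends to zero at maximisers, and their limit points attain $m_\ve$. In particular $t>s\ge r$ for small $\sigma$. Since $m_\ve$ converges monotonically as $\ve\to0$, and $|\zeta-\zeta'|^2/\ve\le2(m_{2\ve}-m_\ve)$ at points attaining $m_\ve$, we also have
\begin{equation}\label{eq doubling}
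\lim_{\ve\to0}\limsup_{\sigma\to0}\frac{|\zeta-\zeta'|^2}{\ve}=0.
\end{equation}
If $s=r$ and $\ve,\sigma$ are small, then uniform continuity of $\bar v$ gives $w(r,\zeta')<\bar v(r,\zeta')\le v(r,\zeta')$. This forces $r=0$ and $w(0,\zeta')<g(\zeta')$. Hence Lemma~\ref{lem base}(ii) applies at $(s,\zeta')$ in every case.

\textbf{Step 3.} Put $p=2(\zeta-\zeta')/\ve$ and $p_0=\frac2\sigma(\frac{t-s}\sigma-1)$, and fix $\mu'\in(\mu,1)$. By Lemma~\ref{lem base}(ii) and \eqref{eq strict}, there is a $u$ such that
\begin{align*}
p_0+p\cdot F(Y_{r,s},\zeta',u)&\ge\mu'L(Y_{r,s},\zeta',u),\\
p_0+p\cdot F(Y_{r,t},\zeta,u)&\le\mu L(Y_{r,t},\zeta,u).
\end{align*}
We subtract and divide by $L(Y_{r,s},\zeta',u)\ge c\,\ell(u)$. By \eqref{eq local},
\[
\mu'-\mu\le C(1+|p|)\big(|\zeta-\zeta'|+|Y_{s,t}|\big),
\]
with $C$ independent of $u$. Letting $\sigma\to0$ and then $\ve\to0$ contradicts \eqref{eq doubling}.
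\end{proof}

\subsection{Well-posedness for continuous paths}

We have now proved our first main result.

\begin{theorem}\label{thm main}
Let Assumptions~\ref{ass model} and~\ref{ass cost} hold.
\begin{enumerate}[(i)]
\item For every continuous path $Y\in\cC$, the value function $\kappa^Y$ is the unique pathwise viscosity solution of \eqref{eq HJ} in $C^\uparrow$.
\item For every $N$, the map $Y\mapsto\kappa^Y\wedge N$ is locally Lipschitz from $\cC$ into the bounded functions on $[0,T]\times\cM$, both with the uniform norm. In particular, if $\eta^j\to Y$ uniformly, then $\kappa^{\eta^j}\to\kappa^Y$ locally uniformly on $\{\kappa^Y<\infty\}$.
\item If $f$ is superlinear, then for all $N,R>0$ there is a $C$ such that
\[
\sup_{z\in\cM}\big|\kappa^Y(t,z)\wedge N-\kappa^Z(t,z)\wedge N\big|\le C\bigg(|Y_t-Z_t|+\int_0^t|Y_s-Z_s|\,\rd s\bigg)
\]
whenever $t\in[0,T]$ and $\|Y\|_\infty,\|Z\|_\infty\le R$.
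\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Propositions~\ref{prop time} and~\ref{prop exist} with Theorem~\ref{thm comparison}. Parts (ii) and (iii) follow from Proposition~\ref{prop Lip}, since every path has a tame neighbourhood, and bounded sets are tame in the superlinear case.
\end{proof}

\begin{remark}
The rough path distance dominates the uniform distance, so Theorem~\ref{thm main} and Lemma~\ref{lem traj}(iv) contain \cite[Theorem~5.6]{Allan}. They show in addition that $\kappa$ does not depend on the L\'evy area, and that the approximating paths need not have convergent lifts.
\end{remark}

\section{Sampled observations}\label{sec sampling}

\subsection{Rates of convergence}

Let $\P$ be the law on $\cC$ of the observation process, under any choice of the true parameters, and let $\W$ be Wiener measure. The drift is bounded, so by Girsanov's theorem $\P$ is equivalent to $\W$, with density in $L^2(\W)$.

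Let $T/\delta$ be an integer, put $t_i=i\delta$, and let $Y^\delta$ be the piecewise linear path which agrees with $Y$ at the times $t_i$. For a fixed $N$, we measure the error by
\[
\cE_\delta=\max_i\sup_{z\in\cM}\big|\kappa_N^Y(t_i,z)-\kappa_N^{Y^\delta}(t_i,z)\big|.
\]
Theorem~\ref{thm main}(ii) and L\'evy's modulus of continuity give
\begin{equation}\label{eq half}
\cE_\delta=O\big(\sqrt{\delta\log(1/\delta)}\big)\qquad\text{almost surely}.
\end{equation}
For superlinear costs there is substantial cancellation, which norms of $Y-Y^\delta$ like those in Theorem~\ref{thm main} cannot detect.

\begin{theorem}\label{thm rate}
Let Assumptions~\ref{ass model} and~\ref{ass cost} hold, with $f$ superlinear, and let $N,R>0$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for all $\delta$,
\[
\E^\P\big[\cE_\delta\Ind_{\{\|Y\|_\infty\le R\}}\big]\le C\delta^{3/4}.
\]
\item Suppose also that $\nabla_zf$ exists and is locally Lipschitz in $(z,u)$, and that $f$ is strongly convex in $u$, uniformly on compact subsets of $\cM\times\R^k$. Then the same expectation is at most $C\delta$.
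\end{enumerate}
\end{theorem}

\subsection{Reduction to a uniform quadrature estimate}

The proof rests on two lemmas, both proved in the appendix.

\begin{notation}
We write $\cW_M$ for the set of paths $w\colon[0,T]\to\R^{2n}$ with $\|w\|_\infty\le M$ and $\Lip(w)\le M$.
\end{notation}

The first lemma is deterministic. It compares two value functions through their Hamiltonians, with the absolute value \emph{outside} the time integral.

\begin{lemma}\label{lem Ham}
Let $t\le T$ and let $U\subset\R^k$ be compact. For $i=0,1$, let $F^i$ and $L^i$ be continuous functions on $[0,t]\times\R^n\times U$, with values in $\R^n$ and $\R$, and let $g\colon\R^n\to\R$. Suppose that all of these are bounded by $C_0$ and are $C_0$-Lipschitz in the variable $\zeta\in\R^n$. Given $|\zeta^*|\le C_0$, put
\begin{gather*}
v^i=\inf_u\bigg\{g(\zeta_0)+\int_0^tL^i(s,\zeta_s,u_s)\,\rd s\ \bigg|\ \dot\zeta_s=F^i(s,\zeta_s,u_s),\ \zeta_t=\zeta^*\bigg\},\\
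H^i(s,\zeta,p)=\max_{u\in U}\big\{p\cdot F^i(s,\zeta,u)-L^i(s,\zeta,u)\big\},
\end{gather*}
where the infimum is over measurable $U$-valued controls. Then, for some $M$ depending only on $C_0$ and $T$,
\[
|v^1-v^0|\le\sup_{w\in\cW_M}\bigg|\int_0^t(H^1-H^0)(s,w_s)\,\rd s\bigg|.
\]
\end{lemma}

The second lemma bounds suprema of this form.

\begin{lemma}\label{lem quad}
Let $H\colon\R^{2n}\times\R^d\to\R$ be bounded and Lipschitz. Then
\[
\bigg\|\sup_{w\in\cW_M}\max_j\bigg|\int_0^{t_j}\big(H(w_s,Y_s)-H(w_s,Y_s^\delta)\big)\,\rd s\bigg|\,\bigg\|_{L^2(\W)}\le C\delta^{3/4},
\]
where $C$ depends only on $n,d,M,T$ and an upper bound for $\|H\|_\infty+\Lip(H)$. If $\nabla_yH$ exists and is Lipschitz in $w$, uniformly in $y$, then the left-hand side is $O(\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm rate}]
\textbf{Step 1.} We first localise. Let $\|Y\|_\infty\le R$, so that also $\|Y^\delta\|_\infty\le R$. By Proposition~\ref{prop Lip} we may restrict controls to a ball $U$. By \eqref{eq global} there is a constant $C_1$ such that $L\ge-C_1$ and $|\Lambda|\le C_1$ for $|y|\le R$, $u\in U$ and all points of $\cM$. Let $N'=N+C_1(1+T)$.

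By Lemma~\ref{lem traj}(i), solutions of \eqref{eq ode} with $g(\zeta_0)\le N'$ and controls in $U$ remain in a compact set $K'\subset\cM$. Let $\chi\colon\R^n\to[0,1]$ be smooth, compactly supported in $\cM$, and equal to $1$ on $K'$. We replace $F$, $L$ and $g$ by $\chi F$, $\chi L$ and $g\wedge N'$, extended outside $\cM$ by $0$, $0$ and $N'$. Paths with $g(\zeta_0)<N'$, and their costs \eqref{eq cost L}, are the same in the two problems. All other paths have cost at least $N$ in both. Thus $\kappa_N$ is unchanged.

\textbf{Step 2.} Let $t$ be a sampling time. Since $Y_t=Y_t^\delta$, the terminal point $\zeta^*=\Theta_{-Y_t}z$ and the term $\Lambda(Y_t,\zeta^*)$ are the same for both paths. By Lemma~\ref{lem apriori}, we need only consider $z$ in a fixed compact set. Lemma~\ref{lem Ham} now gives
\[
\cE_\delta\le\sup_{w\in\cW_M}\max_j\bigg|\int_0^{t_j}\big(H(w_s,Y_s)-H(w_s,Y_s^\delta)\big)\,\rd s\bigg|,
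\]
where, for $w=(\zeta,p)$,
\[
H(w,y)=\chi(\zeta)\max_{u\in U}\cH(w,y,u),\qquad\cH(w,y,u)=p\cdot F(y,\zeta,u)-L(y,\zeta,u).
\]
The function $H$ is locally Lipschitz, and only its values for $|w|\le M$ and $|y|\le R$ are involved. After multiplying it by a smooth cutoff, we obtain (i) from Lemma~\ref{lem quad} and the Cauchy--Schwarz inequality.

\textbf{Step 3.} Under the hypotheses of (ii), let $(w,y)$ and $(w',y')$ range over a compact set with $\zeta,\zeta'\in\cM$. As $F$ and $G$ are affine in $u$, the function $\cH(w,y,\cdot)$ is strongly concave on $U$. Moreover $\cH(w,y,\cdot)-\cH(w',y',\cdot)$ has Lipschitz constant at most $C(|w-w'|+|y-y'|)$ on $U$. Hence the maximiser $u^*(w,y)$ is unique and Lipschitz. By the envelope theorem, $\nabla_yH=\chi\,\nabla_y\cH(w,y,u^*(w,y))$, which is locally Lipschitz. The last part of Lemma~\ref{lem quad} then gives (ii).
\end{proof}

\section{Sharpness}\label{sec examples}

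\subsection{Sublinear costs}

For costs which depend on $u$ through its norm, linear growth is exactly the threshold.

\begin{proposition}\label{prop degenerate}
Let Assumptions~\ref{ass model} and~\ref{ass cost}(ii) hold, and suppose that some $h_j$ is not constant. Let $f(z,u)=f_0(z)+\Phi(|u|)$, where $f_0\ge1$ is locally Lipschitz and $\Phi\ge0$ is continuous. If $\liminf_{r\to\infty}\Phi(r)/r>0$, then Theorem~\ref{thm main} applies. Otherwise, $\P$-almost surely,
\[
\inf_{x\in S^m}\kappa^Y(t,x,a)=-\infty\qquad\text{for all }t\in(0,T]\text{ and }a\in\R^k.
\]
\end{proposition}

\begin{proof}
The first claim is immediate. For the second, we use the following almost sure property. For every unit vector $e$, every interval contains finite families of disjoint closed subintervals $[s_i,s_i']$ in its interior, with $e\cdot Y_{s_i,s_i'}\ge\frac12|Y_{s_i,s_i'}|$, for which $\sum_i|Y_{s_i,s_i'}|$ is arbitrarily large. It suffices to check this under $\W$, for intervals with rational endpoints and finitely many narrow cones. Split the interval into $2^l$ equal pieces, and keep every second interior piece if its increment lies in the cone. The resulting sum has mean of order $2^{l/2}$ and bounded variance, so it tends to infinity almost surely.

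Fix $t$ and $a$, choose $a'$ with $h_j(a')\ne h_j(a)$, and let $e$ be the direction of $h_j(a')-h_j(a)$. Let $R>0$, and let $\tau\le\min\{1,t\}$ be so small that $Y$ has oscillation at most $1$ on $[t-\tau,t]$. Choose subintervals of $(t-\tau,t)$ as above, with $R\le\sum_i|Y_{s_i,s_i'}|\le R+1$. Let $\gamma=a'$ on these subintervals and $\gamma=a$ elsewhere, except for linear transitions at a large speed $r$. We start from a fixed $\pi_0$, so the state and cost at time $t-\tau$ lie in compact sets independent of $R$, $\tau$ and $r$.

Put $I_l(s)=\int_{t-\tau}^sh_l(\gamma)\cdot\rd Y$, a Riemann--Stieltjes integral. The transitions contribute $o(1)$ as $r\to\infty$, by continuity of $Y$. So for large $r$,
\[
\max_l\|I_l\|_\infty\le C(R+1),\qquad I_j(t)\ge cR-C.
\]
Now let $\varrho_l(s)=\pi_{l,s}\exp(-\int_{t-\tau}^s\psi\circ\rd Y-I_l(s))$. We can write $b(z_s)=\tilde A(s)\pi_s$, where $\tilde A$ is bounded and has nonnegative off-diagonal entries. For smooth $Y$, and hence for all $Y$ by continuity,
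\[
\dot\varrho_l=\sum_{l'}\tilde A_{ll'}e^{I_{l'}-I_l}\varrho_{l'}.
\]
Therefore $c\le\varrho_l\le C_R$, with $c$ independent of $R$, and $C_R$ independent of $\tau$ and $r$. Since $\pi_l$ is proportional to $\varrho_le^{I_l}$, the trajectory stays in a compact set depending only on $R$. Also
\[
\int_{t-\tau}^t\psi(z_s)\circ\rd Y_s=-\log\sum_l\varrho_l(t)e^{I_l(t)}\le C-cR.
\]
The running cost on $[t-\tau,t]$ is at most $C_R'\tau+C\nu\,\Phi(r)/r$, where $\nu$ is the number of subintervals. Choosing first $\tau$ and then $r$, we make this less than $1$. Hence $\inf_x\kappa^Y(t,x,a)\le C-cR$, and $R$ was arbitrary.
\end{proof}

\subsection{An unknown drift}

Take $d=k=T=1$, $A=0$ and $h_j=\chi$ for all $j$. Here $\chi$ is smooth and bounded, with bounded derivatives, $0<\chi'\le1$, and $\chi(a)=a$ on $[-2,2]$. Then $\pi$ is constant and
\[
\int_0^1\psi(z_s)\circ\rd Y_s=-\chi(\gamma_1)Y_1+\int_0^1Y_s\chi'(\gamma_s)u_s\,\rd s.
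\]
Let $g=g_0(x)+g_1(a)$, where $g_0\ge0$ is locally Lipschitz, has compact sublevel sets, and vanishes at a point $x$ which we now fix.

\begin{proposition}\label{prop explicit}
Let $\|Y\|_\infty\le1$.
\begin{enumerate}[(i)]
\item If $f=1+|u|$ and $g_1=|a+1|$, then $\kappa^Y(1,x,0)=2+\min_sY_s$.
\item If $f=1+((|u|-1)^+)^2$ and $g_1=(|a|-2)^+$, then $\kappa^0(1,x,1)=1$ and
\[
\kappa^Y(1,x,1)\le1-Y_1-\int_0^1|Y_s|\,\rd s.
\]
\item If $f=1+(1+\|\chi''\|_\infty)|u-1|+(u-1)^2$ and $g_1=(|a|-2)^+$, then
\[
\kappa^Y(1,x,0)=1+\int_0^1Y_s\,\rd s.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\lambda=\chi(\gamma)$ and $\mu=1+\min Y\in[0,1]$. Then $|u|+Y\dot\lambda\ge\mu\dot\lambda$ and $g_1(\gamma_0)\ge|\lambda_0+1|$. So the cost is at least $1+|\lambda_0+1|-\mu\lambda_0\ge1+\mu$. This bound is approached by moving $\gamma$ quickly from $-1$ to $0$ near a minimum point of $Y$.

(ii) For $Y=0$ the control $u=0$ is optimal. In general, take $u=-\operatorname{sgn}Y$.

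(iii) The control $u=1$ has the stated cost. For any other control, comparison of $\gamma_s$ with $s-1$ gives
\[
|\chi'(\gamma_s)u_s-1|\le|u_s-1|+\|\chi''\|_\infty\int_0^1|u_r-1|\,\rd r.
\]
So the gain in the integral against $Y$ is no larger than the extra running cost.
\end{proof}

These formulas show that the norms in Theorem~\ref{thm main} are optimal. Suppose that a seminorm $\|\cdot\|$ satisfies $|\kappa^Y(1,z)-\kappa^0(1,z)|\le\|Y\|$ for all uniformly small $Y$, at the point $z$ in (i) or (ii). Applying this to $\pm Y$ and scaling, we find that $\|Y\|\ge\|Y\|_\infty$ in case (i), and $\|Y\|\ge|Y_1|+\int_0^1|Y_s|\,\rd s$ in case (ii).

They also give two lower bounds on the sampling error. Under $\W$, the variable $\delta^{-1/2}(\min Y^\delta-\min Y)$ converges in law to an almost surely positive limit, by Asmussen, Glynn and Pitman \cite{AGP}. By (i), the exponent in \eqref{eq half} cannot be improved for linear costs.

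The cost in (iii) satisfies the hypotheses of Theorem~\ref{thm rate}(ii). Here we argue as in Clark and Cameron \cite{CC}. Under $\W$, the conditional law of $\int_0^1Y_s\,\rd s$ given the samples is Gaussian with variance $\delta^2/12$. So for any function $\hat\kappa$ of the samples and any $\ve>0$,
\[
\W\big(|\kappa^Y(1,x,0)-\hat\kappa|>\ve\delta,\ \|Y\|_\infty\le1\big)\ge\W(\|Y\|_\infty\le1)-C\ve,
\]
which is positive for small $\ve$. As $\W\ll\P$, the corresponding probability under $\P$ is also bounded away from zero. Thus no estimator improves on the order $\delta$ in this model.

\subsection{An oscillating prior}

It remains to show that the exponent $3/4$ is attained.

\begin{theorem}\label{thm lower}
There are a model satisfying Assumptions~\ref{ass model} and~\ref{ass cost} with $f$ superlinear, as well as the assumptions of \cite{Allan}, and constants $c,N,R>0$, such that
\[
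\P\big(\cE_\delta\ge c\,\delta^{3/4},\ \|Y\|_\infty\le R\big)\ge c
\]
whenever $1/\delta$ is a sufficiently large power of $4$.
\end{theorem}

\begin{proof}
Since $\W\ll\P$, it suffices to work under $\W$.

\textbf{Step 1.} Take $m=3$, $k=2$, $d=T=1$ and $(h_1,h_2,h_3)=(-\frac12,\frac12,\frac12)$. The only transitions are from state $2$ to state $3$ and back, at rates $\frac14(1+e^{-a_1})^{-1}$ and $\frac14(1+e^{-a_2})^{-1}$. We use the coordinates
\[
q=\log\frac{x_2+x_3}{x_1},\qquad\xi=\frac{x_3}{x_2+x_3}.
\]
Along trajectories, $\rd q=\rd Y$, $|\dot\xi|\le\frac14$ and $\psi=-\frac12\tanh(q/2)$. Let
\[
W(q,a)=\sum_{j\ge1}\big(2^{-j}-|a_2-3\cdot2^{-j}|\big)^+\cos\big(2^j(q+a_1)\big).
\]
At most one term is nonzero at any point, so $|W|\le\frac12$ and $W$ is $1$-Lipschitz in each variable. With $U_0=[-1,1]\times\{0\}$, we set
\[
f=2+W(q,a)+2\dist(u,U_0)+\dist(u,U_0)^2,\qquad g=q^2+g_1(\xi,a).
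\]
Here $g_1\ge0$ is locally Lipschitz, has compact sublevel sets in $(0,1)\times\R^2$, and vanishes on $[\frac14,\frac34]\times[-2,2]^2$. All the required assumptions hold.

Let $\ve=2^{-j}$, and let $z_j$ be the point with $q=0$, $\xi=\frac12$ and $a=(0,3\ve)$. Every $U_0$-valued control gives a trajectory ending at $z_j$ on which $g_1$ vanishes. Projecting an arbitrary control onto $U_0$ changes $\int W$ by at most $2\int\dist(u,U_0)$, so it does not increase the cost. Writing $X_s=Y_{1-s}-Y_1$, which is a Brownian motion, we obtain
\begin{equation}\label{eq example}
\begin{gathered}
\kappa^Y(1,z_j)=2+Y_1^2+\log\cosh(Y_1/2)+\ve\,\Gamma(X),\\
\Gamma(X)=\inf\bigg\{\int_0^1\cos\frac{X_s+\sigma_s}{\ve}\,\rd s\ \bigg|\ \sigma_0=0,\ \Lip(\sigma)\le1\bigg\}.
\end{gathered}
\end{equation}
The same formula holds for $Y^\delta$, with $X^\delta$ in place of $X$. We take $\delta=\ve^2/\alpha^2$, where $\alpha$ is a small power of $\frac12$ to be fixed below. For large $j$, we divide $[0,1]$ into blocks of length $\ve$, each containing $\nu=\alpha^2/\ve$ sampling intervals.

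\textbf{Step 2.} We bound $\Gamma(X)$ from below. By It\^o's formula,
\[
\int_r^te^{\ri X_s/\ve}\,\rd s=2\ri\ve\int_r^te^{\ri X_s/\ve}\,\rd X_s-2\ve^2\big(e^{\ri X_t/\ve}-e^{\ri X_r/\ve}\big).
\]
By Doob's inequality, the supremum of the modulus of this integral over $t\in[r,r+\ve]$ has mean at most $8\ve^{3/2}$. On a block, $e^{\ri\sigma/\ve}$ has modulus $1$ and variation at most $1$. Integrating by parts on each of the $1/\ve$ blocks gives
\begin{equation}\label{eq BM gain}
\E\,\Gamma(X)\ge-16\sqrt\ve.
\end{equation}

\textbf{Step 3.} We bound $\Gamma(X^\delta)$ from above. Put $\vartheta=X^\delta/\ve$ and $\vp_s=\dist(s/\ve,\mathbb Z)$. On each block $I$ we may take $\sigma=\pm\ve\vp$, with the sign chosen freely. Hence
\begin{equation}\label{eq signs}
\Gamma(X^\delta)\le\int_0^1\cos\vartheta_s\cos\vp_s\,\rd s-\sum_I\bigg|\int_I\sin\vartheta_s\sin\vp_s\,\rd s\bigg|.
\end{equation}
Since $X_s^\delta$ is centred Gaussian with variance at least $s-\delta$, the first integral has mean at most $\delta+2\ve^2$.

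In the rest of this step, $c$ and $C$ are absolute constants. Fix a block, and let $t_l$ run over the left endpoints of its sampling intervals. Put $\rho_l=\sin\vp_{t_l}$ and
\[
\beta_l=\int_0^1\exp\big(\ri r(\vartheta_{t_{l+1}}-\vartheta_{t_l})\big)\,\rd r.
\]
Then $\sum_l\rho_l^2\ge c\nu$, and
\[
\bigg|\int_I\sin\vartheta_s\sin\vp_s\,\rd s-\delta\sum_l\rho_l\operatorname{Im}\big(e^{\ri\vartheta_{t_l}}\beta_l\big)\bigg|\le\delta.
\]
The $\beta_l$ are independent copies of $\frac{\sin s}s+\ri\frac{1-\cos s}s$, where $s$ is centred Gaussian with variance $\alpha^{-2}$. Their mean $\bar\beta=\int_0^1e^{-r^2/2\alpha^2}\,\rd r$ lies in $[0,2\alpha]$. Their real and imaginary parts are uncorrelated, by parity. Both functions of $s$ have square integral $\pi$ over $\R$, so both variances are asymptotic to $\alpha\sqrt{\pi/2}$, and lie in $[\alpha,2\alpha]$ for small $\alpha$.

It follows that
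\[
S=\sum_l\rho_l\operatorname{Im}\big(e^{\ri\vartheta_{t_l}}(\beta_l-\bar\beta)\big)
\]
is a sum of bounded martingale differences, with conditional variances in $[\alpha\rho_l^2,2\alpha\rho_l^2]$. So $\E S^2\ge c\nu\alpha$, and Rosenthal's inequality \cite[Theorem~2.12]{HH} gives $\E S^4\le C(\nu^2\alpha^2+\nu)$. For $\nu\ge\alpha^{-2}$, H\"older's inequality then yields
\[
\E|S|\ge\frac{(\E S^2)^{3/2}}{(\E S^4)^{1/2}}\ge c\sqrt{\nu\alpha}.
\]
The remaining term is smaller, since
\[
\E\Big|\bar\beta\sum_l\rho_le^{\ri\vartheta_{t_l}}\Big|^2\le4\alpha^2\sum_{l,l'}e^{-|l-l'|/2\alpha^2}\le C\nu\alpha^2.
\]
Thus, for small $\alpha$ and then large $j$, each block in \eqref{eq signs} contributes at least $c\,\delta\sqrt{\nu\alpha}$ in mean. Summing over the blocks,
\begin{equation}\label{eq PL gain}
\E\,\Gamma(X^\delta)\le\delta+2\ve^2-c\sqrt{\ve/\alpha}.
\end{equation}

\textbf{Step 4.} Fix $\alpha$ so small that $c/\sqrt\alpha\ge18$, and let $D=\kappa^Y(1,z_j)-\kappa^{Y^\delta}(1,z_j)$. By \eqref{eq example}, \eqref{eq BM gain} and \eqref{eq PL gain}, for large $j$,
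\[
\E D\ge\ve^{3/2}=\alpha^{3/2}\delta^{3/4}.
\]
Lemma~\ref{lem quad}, applied to $H(w,y)=\ve\cos((y+w^1)/\ve)$, gives $\E D^2\le C\delta^{3/2}$. By the Paley--Zygmund inequality, $D\ge\frac12\alpha^{3/2}\delta^{3/4}$ with probability bounded away from zero. This remains true after intersecting with $\{\|Y\|_\infty\le R\}$, for large $R$. On that event both values in the definition of $D$ are less than $N=3+R+R^2$, so $\cE_\delta\ge D$.
\end{proof}

\section{Concluding remarks}\label{sec conclusion}

\begin{remark}
Our estimates pass to the nonlinear expectation of \cite{Cohen,Allan}. For $\vp\in\R^m$, $k_1>0$ and $k_2\ge1$, and with the penalty normalised to have minimum zero, this is
\[
\sup_{(x,a)\in\cM}\bigg\{x\cdot\vp-\Big(\frac{\kappa(t,x,a)-\min\kappa(t,\cdot)}{k_1}\Big)^{k_2}\bigg\}.
\]
On a tame set the minimum is bounded, so $\kappa$ may be replaced by $\kappa_N$ for a fixed large $N$. The expression is then a Lipschitz function of $\kappa_N(t,\cdot)$ in the uniform norm.
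\end{remark}

\begin{remark}
The removal of the lift relies on the commutation relation \eqref{eq group}. We make no claim about general controlled rough differential equations, or about filtering with correlated noise, where the L\'evy area does matter \cite{CDFO}.
\end{remark}

\begin{remark}
The lower bound of Theorem~\ref{thm lower} concerns linear interpolation, and does not exclude a better estimator. We have not determined whether the logarithm in \eqref{eq half} is needed, nor the exact rate for costs which are smooth in $z$ but not strongly convex in $u$.
\end{remark}

\appendix

\section{Estimates for the sampling error}

\subsection{Proof of Lemma~\ref{lem Ham}}

\begin{proof}
We interpolate between the two problems, and use the first variation formula which underlies Pontryagin's maximum principle. Mollifying the data in $\zeta$ preserves the constant $C_0$, and changes $v^i$, and $H^i$ on bounded sets, by arbitrarily small amounts. We may therefore assume that the data have bounded second derivatives in $\zeta$. Below, $C$ and the $O$-terms may depend on these derivatives, but $M$ does not.

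\textbf{Step 1.} For $\theta\in[0,1]$ and $\bu=(u^0,u^1)\in U^2$, let
\[
F^\theta(s,\zeta,\bu)=(1-\theta)F^0(s,\zeta,u^0)+\theta F^1(s,\zeta,u^1).
\]
Define $L^\theta$ in the same way, and put $\cH^\theta=p\cdot F^\theta-L^\theta$. Let $J(\theta,\bu)$ be the cost of a $U^2$-valued control in the resulting problem, and let $v^\theta$ be its infimum. This agrees with the earlier notation for $\theta=0,1$, and $v^\theta$ is continuous in $\theta$.

Fix $(\theta,\bu)$, with state $\zeta$, and let $p$ solve
\[
\dot p_s=-\nabla_\zeta\cH^\theta(s,\zeta_s,p_s,\bu_s),\qquad p_0=\nabla g(\zeta_0).
\]
By Gronwall's inequality, $w=(\zeta,p)$, extended as a constant after time $t$, belongs to $\cW_M$ for some $M=M(C_0,T)$.

Let $(\theta',\bu')$ be another pair, with state $\zeta'$. Put $\ve=|\theta-\theta'|+|\{s:\bu_s\ne\bu_s'\}|$ and $e=\zeta'-\zeta$. Then $e_t=0$ and $\|e\|_\infty\le C\ve$, so
\[
g(\zeta_0')-g(\zeta_0)=p_0\cdot e_0+O(\ve^2)=-\int_0^t(\dot p\cdot e+p\cdot\dot e)\,\rd s+O(\ve^2).
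\]
Adding the running costs, we see that $J(\theta',\bu')-J(\theta,\bu)$ equals
\[
\int_0^t\Big(\cH^\theta(s,\zeta,p,\bu)+\nabla_\zeta\cH^\theta(s,\zeta,p,\bu)\cdot e-\cH^{\theta'}(s,\zeta',p,\bu')\Big)\rd s+O(\ve^2).
\]
We expand the last term about $\zeta$. The two gradients differ by $O(\ve)$ in $L^1$, and hence
\begin{equation}\label{eq variation}
J(\theta',\bu')-J(\theta,\bu)=\int_0^t\big(\cH^\theta(s,w_s,\bu_s)-\cH^{\theta'}(s,w_s,\bu_s')\big)\,\rd s+O(\ve^2).
\end{equation}

\textbf{Step 2.} Let $0<\theta<1$, and for an integer $\nu$ choose $\bu$ with $J(\theta,\bu)\le v^\theta+\nu^{-2}$. Put
\[
D_s^i=H^i(s,w_s)-\cH^i(s,w_s,\bu_s)\ge0,\qquad i=0,1.
\]
Divide $[0,t]$ into $\nu$ equal intervals. On one of them, $E$ say, replace each $u^i$ by a measurable maximiser of $\cH^i(s,w_s,\cdot)$. By \eqref{eq variation} with $\theta'=\theta$,
\[
\int_E\big((1-\theta)D_s^0+\theta D_s^1\big)\,\rd s\le C\nu^{-2}.
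\]
Summing over the intervals shows that $\int_0^t(D_s^0+D_s^1)\,\rd s\to0$ as $\nu\to\infty$.

Now use \eqref{eq variation} with $\bu'=\bu$. The integral there equals
\[
(\theta'-\theta)\int_0^t\big((H^0-H^1)(s,w_s)-D_s^0+D_s^1\big)\,\rd s.
\]
Let $\Sigma$ denote the supremum in the statement of the lemma. Letting $\nu\to\infty$ gives
\[
v^{\theta'}\le v^\theta+\Sigma|\theta'-\theta|+C|\theta'-\theta|^2.
\]
Summing along fine partitions, in both directions, shows that $\theta\mapsto v^\theta$ is $\Sigma$-Lipschitz on $(0,1)$. By continuity, $|v^1-v^0|\le\Sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem quad}}

\begin{proof}
\textbf{Step 1.} We write the error as a martingale plus a telescoping sum, following the method of Gordin \cite{Gordin}. Let $(P_s)$ be the heat semigroup on $\R^d$. For a bounded Lipschitz function $\Phi$ on $\R^d$, put
\[
D_i\Phi=\frac1\delta\int_{t_i}^{t_{i+1}}\big(\Phi(Y_s)-\Phi(Y_s^\delta)\big)\,\rd s.
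\]
Given the past up to time $t_i$, the variables $Y_{t_i+r\delta}$ and $Y^\delta_{t_i+r\delta}$ are Gaussian with mean $Y_{t_i}$ and covariances $r\delta I$ and $r^2\delta I$. So the conditional mean of $D_i\Phi$ is $B\Phi(Y_{t_i})$, where
\[
B=\int_0^1(P_{r\delta}-P_{r^2\delta})\,\rd r.
\]
This operator is a Fourier multiplier with symbol $\beta(\lambda)=\int_0^1(e^{-r\lambda}-e^{-r^2\lambda})\,\rd r$, where $\lambda=\delta|\xi|^2/2$. Let $Q$ be the multiplier with symbol
\[
\frac{\beta(\lambda)}{e^{-\lambda}-1}=-\beta(\lambda)-\frac{\beta(\lambda)}{e^\lambda-1}.
\]
The function $\beta$ is entire, vanishes at $0$, and has bounded derivatives on $[0,\infty)$. The last term is therefore a Schwartz function of $\sqrt\delta\,\xi$. It follows that $Q$ is convolution with a signed measure whose total variation is finite and independent of $\delta$, and that $(P_\delta-I)Q=B$. Hence
\[
M_i\Phi=D_i\Phi-Q\Phi(Y_{t_{i+1}})+Q\Phi(Y_{t_i})
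\]
is a martingale difference, linear in $\Phi$, which satisfies
\begin{equation}\label{eq increment}
|M_i\Phi|\le C\min\Big\{\|\Phi\|_\infty,\ \Lip(\Phi)\sup_{s\in[t_i,t_{i+1}]}|Y_{t_i,s}|\Big\}.
\end{equation}

For $w\in\cW_M$, let $\Phi_i^w=H(w_{t_i},\cdot)$. Replacing $w_s$ by $w_{t_i}$ on each sampling interval changes the integral in the lemma by at most $C\delta$. Also, since $\|\Phi_{i+1}^w-\Phi_i^w\|_\infty\le C\delta$, summation by parts gives
\[
\Big|\sum_{i<j}\big(Q\Phi_i^w(Y_{t_{i+1}})-Q\Phi_i^w(Y_{t_i})\big)\Big|\le C.
\]
So the supremum in the lemma is at most $C\delta+\delta\sup_{w\in\cW_M}S(w)$, where
\[
S(w)=\max_j\Big|\sum_{i<j}M_i\Phi_i^w\Big|.
\]

\textbf{Step 2.} The supremum in \eqref{eq increment} is independent of the past and has Gaussian tails at scale $\sqrt\delta$. For deterministic $\Phi_i$, the conditional expectation of $\exp(\theta M_i\Phi_i)$ is therefore at most $\exp(C\theta^2\delta\varrho^2)$ for all real $\theta$, where
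\[
\varrho=\max_i\min\big\{\delta^{-1/2}\|\Phi_i\|_\infty,\ \Lip(\Phi_i)\big\}.
\]
There are $T/\delta$ terms, so the maximal inequality for exponential supermartingales gives
\[
\W\Big(\max_j\Big|\sum_{i<j}M_i\Phi_i\Big|>x\varrho\Big)\le2e^{-cx^2}.
\]
Taking $\Phi_i=\Phi_i^w$ shows that $\|S(w)\|_{L^2}\le C$. Taking $\Phi_i=\Phi_i^w-\Phi_i^{w'}$ shows that $S$ has sub-Gaussian increments with respect to the metric
\[
\varrho(w,w')=C\min\big\{1,\ \delta^{-1/2}\|w-w'\|_\infty\big\}.
\]

We now use two standard facts. Dudley's inequality bounds $\|\sup_{w,w'}|S(w)-S(w')|\|_{L^2}$, for a continuous process with sub-Gaussian increments, by a constant times the integral of $\sqrt{1+\log\mathcal N(r)}$ from $0$ to the diameter of the index set. Here $\mathcal N(r)$ is the covering number at radius $r$; see \cite[Section~2.2]{vdVW}. Moreover, $\cW_M$ can be covered by at most $\exp(C/r)$ uniform balls of radius $r$; see \cite[Theorem~2.7.1]{vdVW}. Consequently
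\[
\Big\|\sup_{w\in\cW_M}S(w)\Big\|_{L^2}\le C+C\int_0^C\big(r\sqrt\delta\big)^{-1/2}\,\rd r\le C\delta^{-1/4},
\]
which proves the first claim.

If $\nabla_yH$ is Lipschitz in $w$, then $\Lip(\Phi_i^w-\Phi_i^{w'})\le C\|w-w'\|_\infty$. We may then use the metric $C\|w-w'\|_\infty$, for which the entropy integral is bounded independently of $\delta$. This proves the second claim.
\end{proof}

\end{document}
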